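\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\providecommand{\ip}[1]{\langle#1\rangle}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[SQG with Random Diffusion: A Short Proof]{A Short Proof of Global Existence for the Surface Quasi-Geostrophic Equation with Random Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckmaster, Nahmod, Staffilani and Widmayer showed that the SQG equation with random diffusion has a unique global solution with high probability if the data obey a Gevrey bound. We deduce their theorem from one energy inequality for the Galerkin approximations. No local theory, iteration in time or loss of Gevrey radius is needed.
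\end{abstract}

\maketitle

\section{Introduction}
Noise can force the solutions of a nonlinear equation to exist for all time. Glatt-Holtz and Vicol \cite{GHV} showed that this happens with high probability for the 3D Euler equations with linear multiplicative noise. Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} then found a similar effect for the \emph{surface quasi-geostrophic (SQG) equation with random diffusion} on $\T^2$,
\begin{equation}\label{eq:SQG}
 d\theta+R^\perp\theta\cdot\nabla\theta\,dt=\nu\abs{\nabla}^s\theta\,dW_t,\qquad\theta(0)=\theta_0.
\end{equation}
The parameters are $\nu>0$ and $0<s\le1$, the velocity is the rotated Riesz transform of $\theta$, and $dW_t$ is the It\^o differential of a real Brownian motion.

The purpose of this article is to give a short proof of their result, in the following form.

\begin{theorem}\label{thm:short}
Let $\sigma\in(\frac1s,2)$, $\alpha>0$ and $0<\beta<\frac{\nu^2}2$. Let $\theta_0$ be real, of mean zero, and such that
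\begin{equation}\label{eq:data}
 E:=\norm{e^{\alpha\abs{\nabla}^s}\theta_0}_{\dot H^{\sigma s}}\le\frac{\nu^2}{2}-\beta.
\end{equation}
Then with probability at least $1-e^{-2\alpha\beta/\nu^2}$, equation \eqref{eq:SQG} has a pathwise unique solution $\theta\in C^0([0,\infty),\dot H^{\sigma s})$.
\end{theorem}

Given $0<E<\frac{\nu^2}{2}$, the choice $\beta=\min(\frac E2,\frac{\nu^2}2-E)$ yields \cite[Theorem 1.1]{BNSW}, with $\alpha$ in place of $\alpha-\epsilon$. Given any $E>0$, the choice $\nu^2=4E$, $\beta=E$ yields the probability $1-e^{-\alpha/2}$, which tends to one as $\alpha\to\infty$. The detailed version \cite[Theorem 5.2]{BNSW} is contained in Theorem \ref{thm:full} below.\footnote{All numbering in \cite{BNSW}, and our comments on it, refer to the arXiv version.}

The proof in \cite{BNSW} has three parts: a contraction argument for short times, an energy estimate that presupposes $s$ more derivatives than it controls, and an induction that buys these derivatives by giving up some Gevrey radius at each step. Later articles on active scalars \cite{RS,ARS} and on the primitive equations \cite{HLL} also construct local solutions and then extend them. We keep only the energy estimate, and apply it to Galerkin approximations, for which all norms are finite. A single comparison of Fourier coefficients then gives both their convergence and uniqueness.

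The only computation of any length concerns a numerical constant. The threshold in \eqref{eq:data} calls for a bilinear estimate with constant at most one. In \cite{BNSW} this estimate is stated with an implicit constant (Lemma 4.2) and applied with constant one (Proposition 4.1), while \cite{RS,ARS,HLL} leave an unspecified constant in the threshold. For a threshold of the latter kind the two lines of Remark \ref{rem:soft} would do. To reach the theorem as stated, we prove the estimate with a constant below one.

The change of unknown, the Gevrey weight and the form of the energy inequality are those of \cite{BNSW}. Gevrey estimates for Galerkin systems go back to Foias and Temam \cite{FT}. Treating such systems mode by mode is in the spirit of \cite{MS,Z}, and supremum norms of Fourier coefficients were used for the Navier--Stokes equations in \cite{LJS}. Symmetrization in Gevrey estimates for SQG appears in \cite{Li}, and explicit constants for the Euler nonlinearity are obtained from lattice sums in \cite{MP}.

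\subsection*{Overview of the Article}
Section \ref{sec:transf} removes the stochastic integral and fixes notation. Section \ref{sec:energy} contains the energy inequality (Proposition \ref{prop:energy}). In Section \ref{sec:global} we pass to the limit (Theorem \ref{thm:full}) and return to \eqref{eq:SQG} (Corollary \ref{cor:main}). This gives uniqueness in the Gevrey class, which is the sense in which it is proved in \cite{BNSW}. A supplement, Proposition \ref{prop:uniq}, extends uniqueness to all of $C^0\dot H^{\sigma s}$.

\section{Transformation of the Equation}\label{sec:transf}
All functions on $\T^2=(\R/2\pi\Z)^2$ are real with mean zero, and $j,k,l$ range over $\Z^2\setminus\{0\}$. As in \cite{BNSW}, Fourier coefficients are normalized so that $(fg)_l=\sum_{j+k=l}f_jg_k$, and
\[
 \norm{f}_\rho^2=\norm{f}_{\dot H^\rho}^2=\sum_k\abs{k}^{2\rho}\abs{f_k}^2,
\]
with inner product $\ip{\cdot,\cdot}_\rho$. We set $r:=\sigma s$. Then $1<r<2s\le2$, and $\sum_k\abs{f_k}\le c_r\norm{f}_r$ by Cauchy--Schwarz.

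For $a\in\R$ let $B_a(f,g):=e^{a\abs{\nabla}^s}\big(R^\perp e^{-a\abs{\nabla}^s}f\cdot\nabla e^{-a\abs{\nabla}^s}g\big)$. Up to a sign, which is irrelevant here,
\begin{equation}\label{eq:B}
 B_a(f,g)_l=\sum_{j+k=l}\frac{j^\perp\cdot k}{\abs{j}}\,e^{-a(\abs{j}^s+\abs{k}^s-\abs{l}^s)}f_jg_k.
\end{equation}
Since $j^\perp\cdot k=j^\perp\cdot l$ and $\abs{l}^s\le\abs{j}^s+\abs{k}^s$, we have
\begin{equation}\label{eq:Bbound}
 \abs{B_a(f,g)_l}\le\abs{l}\sum_{j+k=l}\abs{f_j}\abs{g_k}\qquad\text{for }a\ge0.
\end{equation}

It\^o's product rule, applied to each Fourier coefficient of $u:=e^{-\nu W_t\abs{\nabla}^s}\theta$, shows that \eqref{eq:SQG} is equivalent to
\begin{equation}\label{eq:u}
 \partial_tu+\frac{\nu^2}2\abs{\nabla}^{2s}u+B_{-\nu W_t}(u,u)=0,\qquad u(0)=\theta_0.
\end{equation}
This equation, read coefficient by coefficient, makes sense for each continuous path $W$. Following \cite{BNSW}, we take it as the pathwise meaning of \eqref{eq:SQG}.

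\subsection{Gevrey Setup}
Fix a continuous path with $W_0=0$ and put
\[
 \phi(t):=\alpha+\beta t,\qquad a(t):=\phi(t)-\nu W_t,\qquad T_*:=\inf\{t\ge0:\,a(t)<0\}\in(0,\infty].
\]
We work with the unknown $v:=e^{\phi(t)\abs{\nabla}^s}u=e^{a(t)\abs{\nabla}^s}\theta$. The Gevrey norm of $u$ is $\norm{u(t)}_{\G^\sigma_\phi}:=\norm{v(t)}_r$, and $u\in C^0(I,\G^\sigma_\phi)$ means that $v\in C^0(I,\dot H^r)$. In this unknown $\norm{v(0)}_r=E$, and \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
 \partial_tv_l+\lambda_lv_l+B_{a(t)}(v,v)_l=0,\qquad \lambda_l:=\frac{\nu^2}2\abs{l}^{2s}-\beta\abs{l}^s\ge\delta\abs{l}^{2s},
\end{equation}
where $\delta:=\frac{\nu^2}2-\beta>0$.

\section{Energy Estimates}\label{sec:energy}
Let $P_N$ be the projection onto the frequencies $\abs{l}\le N$, and let $u^N=P_Nu^N$ be the maximal solution of the ordinary differential equation
\[
 \partial_tu^N+\frac{\nu^2}2\abs{\nabla}^{2s}u^N+P_NB_{-\nu W_t}(u^N,u^N)=0,\qquad u^N(0)=P_N\theta_0.
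\]
Note that $u^N$ does not depend on $\beta$, and that $v^N:=e^{\phi(t)\abs{\nabla}^s}u^N$ satisfies \eqref{eq:v} for $\abs{l}\le N$. We write $\kappa:=\frac{9\sqrt3}{16}<1$.

\begin{proposition}\label{prop:energy}
If $\kappa E<\delta$, then $v^N$ exists on $[0,T_*)$, and $\norm{v^N(t)}_r$ is nonincreasing there. In particular $\norm{v^N(t)}_r\le E$.
\end{proposition}

\begin{proof}
Pairing \eqref{eq:v} with $v^N$ in $\dot H^r$ and using Lemma \ref{lem:bilin} below, we get for $t<T_*$
\[
 \frac12\frac{d}{dt}\norm{v^N}_r^2\le-\big(\delta-\kappa\norm{v^N}_r\big)\norm{v^N}_{r+s}^2.
\]
The factor in parentheses is positive at $t=0$ and cannot decrease while it is positive. So it stays positive and the norm is nonincreasing, which also rules out blow up.
\end{proof}

\begin{lemma}\label{lem:bilin}
For every $a\ge0$ and every trigonometric polynomial $v$,
\[
 \abs{\ip{B_a(v,v),v}_r}\le\kappa\norm{v}_r\norm{v}_{r+s}^2.
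\]
\end{lemma}

\begin{remark}[On the constant]\label{rem:soft}
With a constant $C(r,s)$ in place of $\kappa$ the lemma is immediate. By \eqref{eq:Bbound}, the inequality $\abs{l}^{1-2s}\le1$ and Young's inequality,
\[
 \norm{B_a(v,v)}_{r-s}\lesssim\Big\|\sum_{j+k=l}\big(\abs{j}^{r+s}+\abs{k}^{r+s}\big)\abs{v_j}\abs{v_k}\Big\|_{\ell^2_l}\le2c_r\norm{v}_r\norm{v}_{r+s}.
\]
The proof that follows serves only to bring the constant below one.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:bilin}]
\emph{Symmetrization.} Let $w(x):=x^{2r}e^{2ax^s}$, which is increasing and convex, as its series expansion shows. For $j+k+l=0$ write $x,y,z$ for $\abs{j},\abs{k},\abs{l}$ and $X,Y,Z$ for their $s$-th powers. By \eqref{eq:B}, and since $j^\perp\cdot k$ is alternating under permutations of $(j,k,l)$,
\[
 \pm\ip{B_a(v,v),v}_r=\sum_{j+k+l=0}(j^\perp\cdot k)\frac{w(z)}{x}\frac{v_jv_kv_l}{e^{a(X+Y+Z)}}
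 =\sum_{\substack{j+k+l=0\\x<y<z}}(j^\perp\cdot k)\,Q\,\frac{v_jv_kv_l}{e^{a(X+Y+Z)}},
\]
where $Q$ is the alternating sum of $w(z)/x$ over the six permutations,
\[
 Q=\frac{(y-x)(w(z)-w(y))}{xy}-\frac{(z-y)(w(y)-w(x))}{yz}.
\]
By convexity of $w$, the second fraction lies between zero and the first. Hence $\abs{Q}$ is at most the first fraction.

\smallskip
\noindent\emph{The Multiplier.} Put $h:=Z-Y\le X$, $q:=Z/Y\in[1,2]$ and $\tau:=X/Y$. Since $\sigma<2$,
\[
 \frac{w(z)-w(y)}{(yz)^re^{a(X+Y+Z)}}=e^{-aX}\big(q^\sigma e^{ah}-q^{-\sigma}e^{-ah}\big)
 \le(q^2-q^{-2})+2e^{-aX}\sinh(ah)\le(4\tau+1)\frac hX.
\]
In the last step we used two consequences of convexity: $\sinh(ah)\le\frac hX\sinh(aX)$, and $\frac{q^2-q^{-2}}{q-1}=q+1+q^{-1}+q^{-2}\le4$ on $(1,2]$. Since $s>\frac12$ we also have $1-\frac xy\le1-\tau^2$, and
\[
 (1-\tau^2)(4\tau+1)=\tfrac94-(\tau-\tfrac12)^2(4\tau+5)\le\tfrac94.
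\]
Therefore $\abs{Q}e^{-a(X+Y+Z)}\le\frac94(yz)^r\frac{h}{xX}$.

Let $\gamma$ be the angle opposite to $x$ in the triangle formed by $j,k,l$, so that $\abs{j^\perp\cdot k}=yz\sin\gamma$. The law of cosines and the convexity of $\sinh$ give
\[
 x^2=(z-y)^2+4yz\sin^2\tfrac\gamma2\ge2\abs{j^\perp\cdot k}\frac{z-y}{\sqrt{yz}},\qquad
 \frac{h}{\sqrt{YZ}}=2\sinh\Big(\frac s2\log\frac zy\Big)\le s\,\frac{z-y}{\sqrt{yz}}.
\]
Thus $\abs{j^\perp\cdot k}\,h\le\frac s2x^2(yz)^{s/2}$, and altogether
\begin{equation}\label{eq:mult}
 \abs{j^\perp\cdot k}\,\abs{Q}\,e^{-a(X+Y+Z)}\le\frac{9s}8\,x^{1-s}(yz)^{r+\frac s2}.
\end{equation}

\smallskip
\noindent\emph{Summation.} For fixed $j$ the pairs $\{k,l\}$ with $k+l=-j$ are disjoint. So \eqref{eq:mult}, the inequality $2bb'\le b^2+b'^2$, and Cauchy--Schwarz in $j$ give
\[
 \abs{\ip{B_a(v,v),v}_r}\le\frac{9s}{16}\sum_{\abs{j}<\abs{k}}\abs{j}^{1-s}\abs{v_j}\,\abs{k}^{2r+s}\abs{v_k}^2
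 \le\frac9{16}\norm{v}_r\norm{v}_{r+s}^2\,\sup_kS(\abs{k})^{\frac12},
\]
where $S(R):=s^2R^{-2s}\sum_{\abs{j}<R}\abs{j}^{-2s}$. It remains to see that $S(\abs{k})\le3$, for which we use $s\le e^{s-1}$. There are $8n$ points with $\max(\abs{j_1},\abs{j_2})=n$, so $\sum_{\abs{j}<R}\abs{j}^{-1}\le8R$. For $R\ge e$ this gives $S(R)\le8s^2e^{1-2s}\le8/e<3$. If $R=\abs{k}<e$, then $s^2R^{-2s}\le R^{-2}$, and $R^2$ is $1$, $2$, $4$ or $5$. The sum then has $0$, $4$, $8$ or $12$ terms, so $S(R)\le12/5$.
\end{proof}

\section{Global Solutions}\label{sec:global}
The energy inequality is valid up to time $T_*$, which is infinite for most paths.

\begin{lemma}\label{lem:drift}
We have $\mathbb P(T_*<\infty)\le e^{-2\alpha\beta/\nu^2}$.
\end{lemma}
\begin{proof}
The positive martingale $\exp\big(\frac{2\beta}{\nu^2}(\nu W_t-\beta t)\big)$ starts at $1$, and it reaches $e^{2\alpha\beta/\nu^2}$ if $T_*<\infty$. Apply Doob's maximal inequality.
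\end{proof}

We can now prove the main result. Since $\kappa<1$, its hypothesis is weaker than \eqref{eq:data}.

\begin{theorem}\label{thm:full}
Let $\sigma\in(\frac1s,2)$, $\alpha,\beta>0$ and $\kappa E<\frac{\nu^2}2-\beta$. For every continuous path with $W_0=0$, equation \eqref{eq:u} has exactly one solution $u\in C^0([0,T_*),\G^\sigma_\phi)$, and $\norm{u(t)}_{\G^\sigma_\phi}$ is nonincreasing in $t$. This solution is global with probability at least $1-e^{-2\alpha\beta/\nu^2}$.
\end{theorem}

\begin{proof}
The last claim is Lemma \ref{lem:drift}. For the others we compare $v^N$ with anything that solves the same equations on the modes $\abs{l}\le N$.

\smallskip
\noindent\emph{Comparison.} Fix $T<T_*$. Let $v$ be either $v^{N'}$ with $N'\ge N$, or a solution of \eqref{eq:v} in $C^0([0,T],\dot H^r)$ with the given data. Let $M\ge E$ be a bound for $\norm{v}_r$ on $[0,T]$. As $2s>1$, we can choose $\mu>0$ such that $4c_rM\abs{l}\le\mu+\lambda_l$ for all $l$. Put $d:=v-v^N$ and
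\[
 D:=\sup_{t\le T}\,\sup_l\,e^{-\mu t}\abs{d_l(t)}<\infty.
\]
For $\abs{l}\le N$ we have $d_l(0)=0$ and $\partial_td_l+\lambda_ld_l=-B_{a}(d,v)_l-B_{a}(v^N,d)_l$. By Duhamel's formula and \eqref{eq:Bbound},
\[
 e^{-\mu t}\abs{d_l(t)}\le\int_0^te^{-(\mu+\lambda_l)(t-t')}\,2c_rM\abs{l}\,D\,dt'\le\frac D2.
\]
For $\abs{l}>N$ we simply have $\abs{d_l}=\abs{v_l}\le MN^{-r}$. Hence
\begin{equation}\label{eq:compare}
 D\le MN^{-r}.
\end{equation}

\smallskip
\noindent\emph{Uniqueness.} By \eqref{eq:compare}, the coefficients of any solution are the limits of those of $v^N$.

\smallskip
\noindent\emph{Existence.} By \eqref{eq:compare} with $v=v^{N'}$ and $M=E$, each coefficient $v^N_l$ converges locally uniformly on $[0,T_*)$. The limit $v$ has the right initial value, and $\norm{v(t)}_r\le E$. Now choose $\beta'>\beta$ with $\kappa E<\frac{\nu^2}2-\beta'$. Replacing $\beta$ by $\beta'$ does not change $u^N$ and does not decrease $T_*$, so Proposition \ref{prop:energy} also gives
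\[
 \norm{e^{(\beta'-\beta)t\abs{\nabla}^s}v^N(t)}_r\le E.
\]
The high frequencies are thus small uniformly in $N$, and $v^N\to v$ in $\dot H^r$ locally uniformly on $(0,T_*)$. On this interval $v$ is therefore continuous, has nonincreasing norm, and solves \eqref{eq:v} by \eqref{eq:Bbound}. At $t=0$ it is weakly continuous and $\norm{v(t)}_r\le\norm{v(0)}_r$, so it is strongly continuous there too.
\end{proof}

It remains to undo the change of unknown.

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:full}, $\theta:=e^{\nu W_t\abs{\nabla}^s}u$ belongs to $C^0([0,T_*),\dot H^{\sigma s})$, satisfies $\norm{\theta(t)}_{\dot H^{\sigma s}}\le E$, and solves \eqref{eq:SQG} up to the stopping time $T_*$.
\end{corollary}
\begin{proof}
We have $\theta=e^{-a(t)\abs{\nabla}^s}v$ with $a(t)\ge0$, and $e^{-a\abs{\nabla}^s}$ is a strongly continuous contraction semigroup on $\dot H^r$. Moreover $u$ is adapted, being the limit of the $u^N$. So It\^o's product rule applies and turns \eqref{eq:u} back into \eqref{eq:SQG}.
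\end{proof}

\begin{remark}[On monotonicity]
Corollary 5.4 of \cite{BNSW} also asserts that $\norm{\theta(t)}_{\dot H^{\sigma s}}$ decreases. This fails for the solutions $\theta=c\,e^{\nu W_t-\nu^2t/2}\cos x_1$, $c\neq0$. The monotone quantity is the upper bound $\norm{u(t)}_{\G^\sigma_\phi}$.
\end{remark}

\subsection{Supplement: Uniqueness without a Gevrey Bound}
We have now proved Theorem \ref{thm:short} with uniqueness understood as in \cite{BNSW}, that is, for $u\in C^0\G^\sigma_\phi$. The following independent observation shows that it also holds for $\theta\in C^0\dot H^{\sigma s}$.

\begin{proposition}\label{prop:uniq}
For almost every path, any two solutions $\theta,\tilde\theta\in C^0([0,T],\dot H^r)$ of \eqref{eq:SQG} with the same data coincide.
\end{proposition}

\begin{proof}
Let $D(t):=\sup_l\abs{\theta_l(t)-\tilde\theta_l(t)}$. For $t'<t$ put $h:=t-t'$, $g:=(W_t-W_{t'})/\sqrt h$ and $\xi_l:=\nu\sqrt h\abs{l}^s$. Duhamel's formula for \eqref{eq:u}, the bound \eqref{eq:Bbound} with $a=0$, and completing the square give
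\[
 D(t)\lesssim\int_0^t\sup_l\big(\abs{l}e^{g\xi_l-\xi_l^2/2}\big)D(t')\,dt'
 \lesssim\int_0^th^{-\frac1{2s}}(1+g^2)e^{g^2/2}D(t')\,dt'.
\]
Fix $\eta>0$ with $p:=\frac1{2s}+3\eta<1$. Almost every path is locally $(\frac12-\eta)$-H\"older continuous. For such a path there is an integer $m$, depending also on the solutions, with $D\le m$ and
\[
 D(t)\le\int_0^tK_m(t,t')D(t')\,dt',\qquad K_m(t,t'):=m\,h^{\eta-p}e^{g^2/2}\mathbf 1_{\{\abs{g}\le mh^{-\eta}\}}.
\]
Iterating, $D(t)\le mI_{m,n}(t)$, where $I_{m,n}(t)$ is the integral of $\prod_{i=1}^nK_m(t_{i-1},t_i)$ over $0<t_n<\dots<t_1<t_0=t$. The factors are independent, and $\mathbb EK_m\le m^2h^{-p}$ because $g$ is a standard Gaussian. If $\mu$ is so large that $\int_0^\infty m^2h^{-p}e^{-\mu h}dh\le\frac12$, then $\mathbb EI_{m,n}(t)\le e^{\mu t}2^{-n}$. So off one null set, $I_{m,n}(t)\to0$ as $n\to\infty$ for all $m$ and all rational $t$. Thus $\theta=\tilde\theta$ at rational times, and everywhere by continuity.
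\end{proof}

\end{document}
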